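\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\title{Optimal pointwise rates and phase asymptotics\\ for viscous shock waves of every type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study spectrally stable viscous shock profiles of arbitrary amplitude and type, with physical or artificial viscosity. For perturbations decaying like $|x|^{-\alpha}$, $1<\alpha\le3/2$, we show that the solution approaches a modulated profile plus diffusion waves at the same pointwise rate as it would near a constant state. When $\alpha=3/2$, this removes the second template function from the bound of Howard, Raoofi and Zumbrun, improves their rate in the shock layer from $t^{-3/4}$ to $t^{-3/2}$, and covers undercompressive and mixed profiles. We compute the leading term of the phase and deduce that the new rates are attained. For data merely in $L^1\cap H^2$, we prove that the phase has bounded variation, and hence converges.
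\end{abstract}

\section{Introduction}

A localized perturbation of a stable viscous shock moves the shock and sends diffusion waves along the outgoing characteristics. Liu \cite{Liu85,Liu97} bounded the remainder pointwise for weak Lax shocks with artificial viscosity, and Liu and Zeng \cite{LZ15} did so for physical viscosity. At arbitrary amplitude, the best bound known to us is that of Howard, Raoofi and Zumbrun \cite{HRZ}, for Lax and overcompressive profiles and data decaying like $|x|^{-3/2}$. The papers \cite{HZ,RZ} prove stability of profiles of all types for the same decay, without resolving the diffusion waves. None of \cite{HRZ,HZ,RZ} gives a rate better than $t^{-1}$, either for the perturbation in the shock layer or for the velocity of the phase. We show that the correct rate for both is $t^{-3/2}$, and we treat the whole range of localization down to $L^1$.

Let $\bar u(x)$, with $\bar u(\pm\infty)=u_\pm$, be a standing profile of
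\begin{equation}\label{main}
u_t+F(u)_x=(B(u)u_x)_x,\qquad u=\begin{pmatrix}u^I\\u^{II}\end{pmatrix}\in\mathbb R^n,\qquad B=\begin{pmatrix}0&0\\b_1&b_2\end{pmatrix},
\end{equation}
where the eigenvalues of $b_2$ have positive real part. Put $A_\pm=dF(u_\pm)$ and $B_\pm=B(u_\pm)$. Our hypotheses are those of \cite{HRZ}. In suitable coordinates $w(u)$, and after multiplication by an invertible matrix $S(w)$, the system reads
\begin{equation}\label{symm}
\tilde A^0w_t+\tilde Aw_x=(\tilde Bw_x)_x+(0,\tilde g)^t,
\end{equation}
and the following hold.
\begin{itemize}
\item[(A1)] $\tilde A^0>0$, $\tilde A_{11}$ and $\tilde A(w(u_\pm))$ are symmetric.
\item[(A2)] $\ker B_\pm$ contains no eigenvector of $A_\pm$.
\item[(A3)] $\tilde B=\mathrm{diag}(0,\tilde b)$ with $\mathrm{Re}\,\tilde b>0$, and $\tilde g$ is quadratic in $w_x$.
\end{itemize}
In place of (A1)--(A3) we also allow
\begin{itemize}
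\item[(B1)] $B=b_2$, and the eigenvalues of $-i\xi A_\pm-\xi^2B_\pm$ have real part at most $-c\xi^2$.
\end{itemize}
(The endstate condition in (B1) is the usual one behind the Green function bounds; see \cite{YZ}.) In either case we assume:
\begin{itemize}
\item[(H0)] $F,B,w,S\in C^{10}$.
\item[(H1)] The eigenvalues of $\tilde A_{11}(\tilde A^0_{11})^{-1}$ are nonzero, of one sign, and of constant multiplicity.
\item[(H2)] The eigenvalues $a_j^\pm$ of $A_\pm$ are real, simple and nonzero.
\item[(H3)] The profiles near $\bar u$ joining $u_-$ to $u_+$ form a smooth manifold $\{\bar u^\delta\}$, $\delta\in\mathbb R^\ell$, with $\bar u^0=\bar u$.
\item[($\mathcal D$)] The Evans function of $\bar u$ has exactly $\ell$ zeros in the closed right half-plane, all at the origin.
\end{itemize}
A mode is \emph{outgoing} if $\pm a_j^\pm>0$, and \emph{incoming} otherwise. With $i$ incoming modes, the profile is of pure Lax type if $\ell=i-n=1$ and of pure overcompressive type if $\ell=i-n>1$. The remaining profiles are undercompressive or mixed. We make no assumption on the type.

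Let $l_j^\pm,r_j^\pm$ be dual left and right eigenvectors of $A_\pm$, and set
\[
\Gamma_\pm=\tfrac12d^2F(u_\pm),\qquad \beta_j^\pm=l_j^\pm B_\pm r_j^\pm,\qquad \gamma_j^\pm=l_j^\pm\Gamma_\pm(r_j^\pm,r_j^\pm).
\]
For each outgoing mode, the diffusion wave $\varphi_k^\pm$ of mass $m_k^\pm$ is the self-similar solution of
\[
\varphi_t+a_k^\pm\varphi_x+\gamma_k^\pm(\varphi^2)_x=\beta_k^\pm\varphi_{xx}
\]
issuing from a point mass $m_k^\pm$ at $(x,t)=(0,-1)$. We write $\varphi^\pm=\sum_{k\ \rm out}\varphi_k^\pm r_k^\pm$, $\varphi=\varphi^-+\varphi^+$, and $\br x=1+|x|$.

\begin{definition}[Template functions]
For $1<\alpha\le3/2$ let
\[
\Psi_j^\pm=\big(|x-a_j^\pm t|+\br t^{1/2}\big)^{-\alpha},\qquad
\psi=(\br t+|x|)^{-\alpha}+\sum_{\pm,\ k\ \rm out}\Psi_k^\pm .
\]
For any template $\Psi$, put $\Psi_\flat=\min\{\Psi,\br t^{1/2-\alpha}\}$ and $\Psi_\sharp=(\br t^{-1/2}+\br x^{-1/2})\Psi$.
\end{definition}

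Below, $\tilde u$ is the solution of \eqref{main} with data $\bar u+u_0$, the phase $\delta(t)$ is defined by \eqref{phase}, and $u=\tilde u-\bar u^{\delta(t)}$.

\begin{theorem}\label{T1}
Assume (A1)--(A3) or (B1), together with (H0)--(H3) and $(\mathcal D)$. Let $1<\alpha\le3/2$ and suppose that
\[
\|u_0\|_{H^2(x-1,x+1)}\le E_0\br x^{-\alpha}\quad\text{for all }x,
\]
with $E_0$ sufficiently small. Then $\tilde u$ exists for all time, and there are $m_k^\pm,\delta_*=O(E_0)$ such that $v=\tilde u-\bar u^{\delta(t)}-\varphi$ satisfies
\begin{gather*}
|v|\le CE_0\psi,\qquad |v_x|\le CE_0\psi_\sharp,\qquad
|l_j^\pm v|\le CE_0(\Psi_j^\pm+\psi_\flat)\ \text{ for }\pm x\ge0,\\
|\dot\delta(t)|\le CE_0\br t^{-\alpha},\qquad |\delta(t)-\delta_*|\le CE_0\br t^{1-\alpha}.
\end{gather*}
\end{theorem}

\begin{remark}
Take $\alpha=3/2$. Then $\psi$ is equivalent to the template $\psi_1$ of \cite{HRZ}, provided there is an outgoing mode. The bound of \cite{HRZ} is $|v|\le CE_0(\psi_1+\psi_2)$, where
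\[
\psi_2=\br x^{-1/2}(\br x+t)^{-1/2}(\br x+t^{1/2})^{-1/2}
\]
inside the characteristic cone. Theorem \ref{T1} deletes $\psi_2$ and, from the bound on $v_x$, the further templates $\psi_3,\psi_4$. It also improves $|\dot\delta|$ from $t^{-1}$ to $t^{-3/2}$ and drops the $H^5$ hypothesis. (The modulation is linearized in \cite{HRZ}, which changes $v$ by $O(t^{-1}e^{-\eta|x|})$.) For Lax and overcompressive profiles, conservation of mass shows that our $m_k^\pm,\delta_*$ are those of \cite{HRZ}.
\end{remark}

To describe the phase we need the adjoint zero mode $\pi(y)$ of the limiting profile. This is a bounded $\ell\times n$ matrix function, with limits $\pi_\pm$ at $\pm\infty$, such that
\begin{equation}\label{pi}
\int\pi L^{\delta_*}f=0\ \ (f\in C_c^\infty),\qquad \int\pi\,\p_\delta\bar u^{\delta_*}=I,\qquad \pi_\pm r_k^\pm=0\ \ (k\text{ outgoing}).
\end{equation}
Here $L^{\delta_*}$ is the linearization about $\bar u^{\delta_*}$. We construct $\pi$ in Section \ref{sphase}. For pure Lax and overcompressive profiles one may take the constant matrix determined by the last two conditions, by condition ($\mathcal D$ii) of \cite{HRZ}. For incoming $j$ and $\xi>0$, set
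\[
P_j^\pm(\xi)=\int_{\pm y>\xi}l_j^\pm u_0\,dy\ \pm\ \xi^{-1/2}\sum_{k\ \rm out}\frac{l_j^\pm\Gamma_\pm(r_k^\pm,r_k^\pm)\,\|\varphi_k^\pm(\cdot,0)\|_{L^2}^2}{|a_j^\pm-a_k^\pm|^{1/2}}.
\]

\begin{theorem}\label{T2}
In the setting of Theorem \ref{T1}, let $t\ge1$ and $0\le X\le\frac t2\min_k|a_k^\pm|$. Then, for incoming $j$,
\begin{equation}\label{inmass}
\int_{\pm y>X}l_j^\pm u(y,t)\,dy=P_j^\pm(X+|a_j^\pm|t)+O(E_0t^{-\alpha/2}).
\end{equation}
Moreover,
\begin{equation}\label{phaseas}
\delta(t)-\delta_*=-\sum_{\pm,\ j\ \rm in}\pi_\pm r_j^\pm\,P_j^\pm(|a_j^\pm|t)+O\big(E_0t^{-\min\{\alpha/2,\,2\alpha-2\}}\big).
\end{equation}
\end{theorem}

\begin{remark}[Optimality]
Both errors are $o(t^{1-\alpha})$. Choose $u_0$ small, vanishing on one half-line and with tail $\eps|y|^{-\alpha}r_j^\pm$ on the other. Subtracting \eqref{inmass} at two values of $X$ of order $t$ shows that the rate $t^{-\alpha}$ for $v$ between the shock and the outgoing characteristics is attained. If $\pi_\pm r_j^\pm\ne0$, which holds for some $j$ in the Lax and overcompressive cases, then \eqref{phaseas} shows that neither rate for the phase can be improved.

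The restriction $\alpha\le3/2$ is also necessary. A 2-shock of the isentropic Navier--Stokes equations in Lagrangian form has a single outgoing mode. If $p$ is the pressure and $c_-$ the sound speed, then $r_1^-=(1,c_-)^t$, $l_2^-=\frac12(1,-1/c_-)$, $\pi$ is parallel to $l_2^-$, and $l_2^-\Gamma_-(r_1^-,r_1^-)=-p''/4c_-$. So if $p''\neq0$, small compactly supported data with $m_1^-\ne0$ give $\delta(t)-\delta_*\sim\mathrm{const}\cdot t^{-1/2}$ with a nonzero constant.
\end{remark}

Our last result concerns the endpoint of the range.

\begin{theorem}\label{T3}
Assume (A1)--(A3) or (B1), together with (H0)--(H3) and $(\mathcal D)$. If $E_0=\|u_0\|_{L^1}+\|u_0\|_{H^2}$ is sufficiently small, then $\tilde u$ exists for all time, and
\[
\|u(t)\|_{H^2}\le CE_0\br t^{-1/4},\qquad \|u(t)\|_{W^{1,\infty}}\le CE_0\br t^{-1/2},\qquad \int_0^\infty|\dot\delta|\,dt\le CE_0 .
\]
In particular, $\delta(t)$ converges as $t\to\infty$.
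\end{theorem}

Yang and Zumbrun \cite{YZ} proved $L^1\cap H^4$ orbital stability of Lax and undercompressive profiles, with a bounded phase. They list as open both the convergence of the phase for undercompressive profiles, at the rate of the tail of the data, and $L^1\cap H^s$ stability of overcompressive profiles. Theorem \ref{T3} gives convergence and stability for all types. Theorem \ref{T1} gives the tail rate for algebraic tails.

\begin{remark}
We do not obtain a tail rate for general $L^1$ data. We neither use nor reprove the auxiliary bound of \cite{HRZ} on characteristic derivatives, and we do not claim that the factor $\br x^{-1/2}$ in $\psi_\sharp$ is optimal. Our constants depend on the profile, so that, unlike \cite{Liu97,LZ15}, we do not track the weak shock limit.
\end{remark}

The proofs use the Green function of the shock for one purpose: a localized disturbance leaves the shock layer exponentially fast. The layer is therefore controlled by the solutions of two constant-coefficient problems, much as in the theory of local energy decay for exterior wave problems. The resulting local decay is integrable in time, and this is why the type of the shock plays no role.

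Several ingredients are adapted from earlier work. The far-field cancellation is Liu's \cite{Liu85,Liu97}, recast as a change of unknown, and the componentwise templates are those of the constant-state theory \cite{LZ97}. The damping estimate localizes that of \cite{MZ2,Z1}. Phases defined by a localized projection are discussed in \cite{Z2}. Theorem \ref{T3} combines a vertical estimate in the spirit of \cite{YZ} with a transversality estimate of the kind used in \cite{BB}. The closest analogue of the rate $t^{-3/2}$ and its optimality is Koike's work \cite{K1,K2} on a point mass in a viscous fluid; see also \cite{BPW} for the tails generated by diffusion waves.

\medskip
{\bf Plan of the paper.} Section \ref{sprel} collects known facts and sets up the equations. Section \ref{snon} proves Theorem \ref{T1} from four lemmas, which are established in Sections \ref{scanc}--\ref{sen}. Theorems \ref{T2} and \ref{T3} are proved in Sections \ref{sphase} and \ref{sL1}.

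\section{Preliminaries}\label{sprel}

\subsection{Profile estimates and structure}

For some $\eta>0$ and all small $\delta$,
\begin{equation}\label{prof}
|\p_x^j\p_\delta^i(\bar u^\delta-u_\pm)|\le Ce^{-\eta|x|},\qquad \pm x\ge0,\ i\le2,\ j\le5.
\end{equation}
See \cite{MZ1} and \cite[Lemma 2.1]{RZ}. The statement there has $i\le1$; the same variational argument gives $i=2$.

We may assume that $\tilde A^0$ is block diagonal. Indeed, comparing the ranges of $B$ and $\tilde B$ gives $S_{12}=0$, so the first block row of $\tilde A^0$ is $S_{11}\p u^I/\p w$. Use $(u^I,w^{II})$ as local coordinates, and multiply \eqref{symm} by the transpose of $\p w/\p(u^I,w^{II})$. This preserves (A1)--(A3) and (H1), and makes $\tilde A^0_{12}=0$. Under (B1) we take $w=u$ and $\tilde A^0>0$ symmetric with $\mathrm{Re}\,\tilde A^0B>0$; there is then no component $w^I$.

We use the following standard facts \cite{Kaw,SK,Z1}. For small $u_0\in H^2$ there is a unique solution with $\tilde u-\bar u\in C([0,T];H^2)$ and $\p_x^3w^{II}\in L^2_{x,t}$, and it continues as long as the $H^2$ norm stays small. There are skew-symmetric matrices $K_\pm$ such that
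\begin{equation}\label{kaw}
Z\cdot K_\pm\big((\tilde A^0)^{-1}\tilde A\big)(w(u_\pm))Z\ge c|Z^I|^2-C|Z^{II}|^2 .
\end{equation}
Finally,
\begin{equation}\label{symb}
|e^{t(-i\xi A_\pm-\xi^2B_\pm)}|\le Ce^{-ct\xi^2/(1+\xi^2)},
\end{equation}
and so $\beta_j^\pm>0$.

\subsection{Green distribution bounds}

Let $L^\delta$ be the linearization of \eqref{main} about $\bar u^\delta$, and let $L=L^0$.

\begin{proposition}[\cite{MZ1}, {\cite[Proposition 3.1]{RZ}}]\label{green}
For small $\delta$, the kernel of $e^{L^\delta t}$ is $H+\p_\delta\bar u^\delta(x)e(y,t)+\tilde G$, with the following properties.
\begin{itemize}
\item[(i)] $H$ is a damped transport operator, with $\|H(t)f\|_{L^2}\le Ce^{-ct}\|f\|_{L^2}$.
\item[(ii)] $e$ is bounded, and $\pi(y):=\lim_{t\to\infty}e(y,t)$ satisfies $|\pi'(y)|\le Ce^{-\eta|y|}$ for $y\ne0$.
\item[(iii)] $|\tilde G(x,t;y)|\le Ce^{-c(|x-y|+t)}+C\sum t^{-1/2}e^{-c(x-\xi)^2/t}$. The sum is finite, and each $\xi$ has the form $y+at$ or $a(t-|y/a'|)$, with $a,a'$ among the $a_j^\pm$.
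\end{itemize}
\end{proposition}

For a small $\kappa\in(0,\eta/4]$, fixed in Lemma \ref{damp}, define
\[
\|f\|_{s,x}^2=\sum_{i\le s}\int e^{-2\kappa|y-x|}|\p_y^if|^2dy .
\]
Each path in (iii) satisfies $t\le C(|x|+|y|+|x-\xi|)$, and hence
\[
\kappa|x|+\kappa|y|+c(x-\xi)^2/2t\ge c't .
\]
Applying Schur's test to the remaining half of the Gaussian, we obtain
\begin{equation}\label{local}
\Big\|e^{L^\delta t}f-\p_\delta\bar u^\delta\!\int e(y,t)f(y)\,dy\Big\|_{0,0}\le Ce^{-ct}\|e^{\kappa|y|}f\|_{L^2}.
\end{equation}

\subsection{The limiting equations}

The two sides of the shock are treated alike. \emph{When the sign $\pm$ is omitted, we mean the left side.} Put
\[
\cP=\p_t+A\p_x-B\p_x^2,\qquad D_j=\p_t+a_j\p_x,
\]
where now $A=A_-$ and $B=B_-$. Let $g_j$ be the solution of $D_jg_j=\beta_j\p_x^2g_j$ issuing from a unit mass at $(0,-1)$. Set
\begin{gather*}
h(x,t)=\br t^{(\alpha-1)/2}(|x|+\br t^{1/2})^{-\alpha},\qquad h_j=h(x-a_jt,t)=\br t^{(\alpha-1)/2}\Psi_j,\\
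\bar h=\sum_{j=1}^nh_j,\qquad \Psi=\sum_{j=1}^n\Psi_j .
\end{gather*}
Then $\|h(\cdot,t)\|_{L^1}\le C$. Also, for $a\ne0$ and $0\le p\le\frac12$,
\begin{equation}\label{conv}
h(\cdot,s)*h(\cdot,\tau)\le Ch(\cdot,s+\tau),\qquad \int_0^\infty\br\tau^{-p}h(x-a\tau,\tau)\,d\tau\le C\br x^{-p}.
\end{equation}
For the first bound, use the sup norm of the wider factor if $|x|\le\br{s+\tau}^{1/2}$; otherwise one of the two arguments exceeds $|x|/2$. For the second, the range where $\br\tau$ is comparable to $\br x$ gives $C\br x^{-p}$, and the two other ranges give $C\br x^{(1-\alpha)/2-p}$. Since all speeds are nonzero,
\begin{equation}\label{compare}
\br t^{(1-\alpha)/2}\Psi+(\br t+|x|)^{-\alpha}+\Psi_\sharp\le C\Psi_\flat,\qquad \Psi_\sharp\le C\br t^{-(\alpha+1)/2}.
\end{equation}
Moreover $\Psi$ and $\psi$ are comparable on $x\le3$. All templates are \emph{slowly varying}, meaning that $f(y,s)\le C(1+|x-y|+t-s)^Nf(x,t)$ for $s\le t$. Such bounds survive averaging against exponential weights in space and in past time.

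Let $\Lambda=\Lambda_\eps$ be convolution with a smooth probability density supported in $[-\eps,\eps]$, $\eps\le1$. Let $\cG(x,t)$ be the kernel of $\Lambda e^{t(-A\p_x+B\p_x^2)}$.

\begin{lemma}\label{kernel}
$\cG=\sum_jg_jr_jl_j+\cR$, where, for $p\le3$,
\[
|\p_x^pg_j|\le C\br t^{-p/2}h_j,\qquad |\p_x^p\cR|\le C_\eps\br t^{-(p+1)/2}\bar h .
\]
\end{lemma}

\begin{proof}
For small $\xi$, the symbol $-i\xi A-\xi^2B$ has analytic eigenvalues $-ia_j\xi-\beta_j\xi^2+O(\xi^3)$, with projections $r_jl_j+O(\xi)$. Cut off smoothly to such $\xi$. The $j$th part of $\hat\cG$, minus $\hat g_jr_jl_j$, is then $e^{-ia_j\xi t}\varsigma_j(\xi,t)$, where
\[
|\p_\xi^q\varsigma_j|\le C\br t^{(q-1)/2}e^{-c\xi^2\br t},\qquad q\le2 .
\]
By \eqref{symb} and the smoothness of the mollifier, the rest of $\hat\cG$ and its first two derivatives are $O(e^{-ct}\br\xi^{-N})$ for every $N$. Invert the Fourier transform, integrating by parts zero or two times.
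\end{proof}

Let $\Theta_k=\br t^{-1/2}e^{-(x-a_kt)^2/M\br t}$ with $M$ large, and let $\Theta$ be the sum of these over the outgoing modes of both sides. Put $\phi_k=\varphi_k-m_kg_k$. For small $m_k$, the Hopf--Cole formula gives
\begin{equation}\label{hopf}
|\p_x^p\varphi_k|\le C|m_k|\br t^{-p/2}\Theta_k,\qquad |\p_x^p\phi_k|\le Cm_k^2\br t^{-p/2}\Theta_k .
\end{equation}
Also $\int\phi_k\,dx=0$ and $(D_k-\beta_k\p_x^2)\phi_k=-\gamma_k(\varphi_k^2)_x$.

\subsection{Perturbation equations}

Fix an $\ell\times n$ matrix function $\omega\in C_c^\infty$ with $\int\omega\,\p_\delta\bar u=I$, where $\p_\delta\bar u$ is evaluated at $\delta=0$. The implicit function theorem defines $\delta(t)$ by
\begin{equation}\label{phase}
\int\omega\,(\tilde u-\bar u^{\delta(t)})\,dx=0 .
\end{equation}
Then $\delta(0)=O(E_0)$, and $u(0)$ satisfies the hypothesis on $u_0$ with $CE_0$ in place of $E_0$. We work on an interval $[0,T]$ on which
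\begin{equation}\label{small}
\|u\|_{H^2}+|\delta|\le\eps_0,
\end{equation}
and we write $\lambda(t)=\|u(t)\|_{2,0}$.

Choose smooth $\chi_\pm\geq0$ with $\chi_-+\chi_+=1$ and $\chi_\pm=1$ on $\pm x\ge1$. Set
\[
Q_\pm=A_\pm u-F(u_\pm+u)+F(u_\pm)+(B(u_\pm+u)-B_\pm)u_x .
\]
By Taylor's theorem and \eqref{prof},
\begin{equation}\label{ueq}
\begin{gathered}
u_t-Lu=(\chi_-Q_-+\chi_+Q_++Q_0)_x-\p_\delta\bar u^\delta\dot\delta,\\
|Q_0|\le Ce^{-\eta|x|}(|\delta|+|u|)(|u|+|u_x|).
\end{gathered}
\end{equation}
Pairing with $\omega$ and integrating by parts gives $|\dot\delta|\le C\|u\|_{0,0}$. The function $U=\chi u$ satisfies
\begin{equation}\label{Ueq}
\cP U=(\chi Q)_x+f_0+\p_xf_1,\qquad |f_0|+|f_1|\le Ce^{-\eta|x|/2}\lambda,
\end{equation}
where
\begin{equation}\label{Qexp}
\chi Q=-\Gamma(U,U)+O\big(|U|^3+|U||U_x|+\lambda^21_{[-1,1]}\big).
\end{equation}
Writing $U_k=l_kU$ and $N_k=l_k(BU_x+\chi Q+f_1)$, we have
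\begin{equation}\label{Nk}
D_kU_k=\p_xN_k+l_kf_0 .
\end{equation}
Finally, define the \emph{free wave}
\[
z(t)=\cG(t)*U(0)+\int_0^t\cG(t-s)*(\chi Q)_x(s)\,ds .
\]
It differs from $\Lambda U$ only by the response to localized sources:
\begin{equation}\label{Uz}
\Lambda U-z=\int_0^t\cG(t-s)*(f_0+\p_xf_1)(s)\,ds .
\end{equation}

\section{Nonlinear analysis: proof of Theorem \ref{T1}}\label{snon}

Let $\cM f(t)=\big(\int_0^te^{-\theta(t-s)}f(s)^2ds\big)^{1/2}$. The first two lemmas use only \eqref{small} and $\|u(0)\|_{H^2}\le CE_0$.

\begin{lemma}[Damping]\label{damp}
There are $\kappa,\theta_1,\eps_1>0$ such that the following holds for $\theta\le\theta_1$, $\eps\le\eps_1$ and small $\eps_0$. If the masses $m$ are constant, $|m|\le\eps_0$, and $v=u-\varphi$, then
\[
\|v_y(t)\|_{1,x}\le C\big(e^{-\theta t/2}\|v(0)\|_{2,x}+\cM\|\Lambda v_y\|_{0,x}+\cM b_x+b_x(t)\big),
\]
where $b_x=e^{-\kappa|x|}\|u\|_{0,0}+|m|\br t^{-1}\big\||v|+\Theta\big\|_{0,x}$.
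\end{lemma}

\begin{lemma}[Shock layer]\label{layer}
One can fix $\theta\le\theta_1$ and $\eps\le\eps_1$ so that, for small $\eps_0$,
\[
\lambda(t)\le C\big(E_0e^{-\theta t/2}+\cM\lambda_0(t)\big),\qquad \lambda_0:=\|z^-\|_{2,0}+\|z^+\|_{2,0}.
\]
\end{lemma}

From now on $\theta$ and $\eps$ have these values. We write $f\in\cW(E)$ if $f=\sum_j\mu_j(t)g_jr_j+\tilde f$ for some scalars $\mu_j(t)$, with
\[
|\mu_j|\le E,\qquad |l_j\tilde f|\le E(\Psi_j+\Psi_\flat),\qquad |\tilde f_x|+|\tilde f_{xx}|\le E\Psi_\sharp .
\]

\begin{lemma}[Linear estimates]\label{linear}
Let $S=S_0+\p_xS_1+\sum_k\p_xS_{2,k}\,r_k$. Suppose that $|y_0|\le\br x^{-\alpha}$ and
\begin{gather*}
|S_0|\le\br t^{-\alpha}(\bar h+\br x^{-\alpha}),\qquad |S_1|\le\br t^{1/2-\alpha}\bar h+\br t^{-\alpha}\br x^{-\alpha},\\
|S_{2,k}|+\br t^{1/2}|\p_xS_{2,k}|\le\br t^{-\alpha/2}h_k .
\end{gather*}
Then $\cG(t)*y_0+\int_0^t\cG(t-s)*S(s)\,ds\in\cW(C)$.
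\end{lemma}

For outgoing $k$ let $m_k(t)=\int U_k(x,t)\,dx$. On $[0,T]$ we use the diffusion waves with the \emph{constant} masses $m=m(T)$. Put $V^\pm=U^\pm-\varphi^\pm$, so that $v=V^-+V^+$, and define
\[
\zeta(T)=|m(T)|+\sup_{t\le T}\br t^\alpha\lambda(t)+\sum_{\pm,j}\ \sup_{x,\ t\le T}\Big(\frac{|l_j^\pm V^\pm|}{\Psi_j^\pm+\Psi_\flat^\pm}+\frac{|V^\pm_x|}{\Psi^\pm_\sharp}\Big).
\]

\begin{lemma}[Cancellation]\label{canc}
If $\zeta=\zeta(T)\le\eps_0$, then $z-\sum_{k\ \rm out}\phi_kr_k\in\cW(C(E_0+\zeta^2))$ on $[0,T]$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T1}]
We first check that $\zeta$ is finite and continuous while \eqref{small} holds. By \eqref{ueq}, $\|u_t\|_{0,x}\le C(\|u\|_{2,x}+e^{-\kappa|x|})$. Combining this with Lemma \ref{damp} for $m=0$ and Gronwall's inequality gives
\[
\|u\|_{2,x}+\|u_t\|_{0,x}\le C(T)\br x^{-\alpha}.
\]
By interpolation, $\br x^\alpha(u,u_x)$ is continuous in $t$ with values in $L^\infty$. Hence $\zeta$ is continuous, and $\zeta(0)\le CE_0$. Now suppose that $\zeta\le\eps_0$, and put $E_1=E_0+\zeta^2$.

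\emph{The shock layer.} Since no speed vanishes, Lemma \ref{canc} gives $\lambda_0\le CE_1\br t^{-\alpha}$. By \eqref{Nk}, $\dot m_k=\int l_kf_0\,dx$. Lemma \ref{layer} therefore yields
\begin{equation}\label{rates}
\lambda+|\dot\delta|+|\dot m|\le CE_1\br t^{-\alpha},\qquad |\delta|+|m|\le CE_1 .
\end{equation}

\emph{Low frequencies.} By \eqref{Uz}, \eqref{rates} and Lemmas \ref{linear} and \ref{canc},
\[
\Lambda U=\sum_{k\ \rm out}\phi_kr_k+\sum_j\mu_j(t)g_jr_j+\tilde f,
\]
where $\mu_j,\tilde f$ obey the bounds defining $\cW(CE_1)$. For outgoing $k$, apply $l_k$ and integrate in $x$. Since $\int\Psi\,dx\le C\br t^{(1-\alpha)/2}$, we find $\mu_k(t)=m_k(t)+O(E_1\br t^{(1-\alpha)/2})$. By \eqref{rates}, the same holds with $m_k(T)$ in place of $m_k(t)$. Consequently
\[
|\p_x^p(\mu_k-m_k(T))g_k|\le CE_1\br t^{-p/2}\Psi_k .
\]
The incoming $g_j$ are $O(e^{-c(|x|+t)})$ on $x\le3$, and $|\p_x^p(\varphi_k-\Lambda\varphi_k)|\le CE_1\br t^{-(p+1)/2}\Theta_k$. It follows that
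\begin{equation}\label{low}
|l_j\Lambda V|\le CE_1(\Psi_j+\Psi_\flat),\qquad |\Lambda V_x|\le CE_1\Psi_\sharp\qquad(x\le3).
\end{equation}
On $x\ge1$ we have $V=-\varphi^-$, which is $O(E_1e^{-c(|x|+t)})$ together with its derivatives. Adding the two sides, we get $|\Lambda v_x|\le CE_1\psi_\sharp$ on the whole line.

\emph{High frequencies.} By \eqref{rates}, $b_x\le CE_1\psi_\sharp$. Also $\|v(0)\|_{2,x}\le CE_1\br x^{-\alpha}$. Since $\psi_\sharp$ is slowly varying, Lemma \ref{damp} gives $\|v_y\|_{1,x}\le CE_1\psi_\sharp$, and hence $|v_x|\le CE_1\psi_\sharp$. Now $V-\chi v=\chi\varphi-\varphi^-$ is exponentially small, and $|v|\le CE_1\br t^{-\alpha}$ on the support of $\chi'$. So $|V_x|\le CE_1\Psi_\sharp$, and then
\[
|V-\Lambda V|\le CE_1\Psi_\sharp\le CE_1\Psi_\flat .
\]

Together with \eqref{rates} and \eqref{low}, this proves
\[
\zeta+\|u\|_{H^2}+|\delta|\le C(E_0+\zeta^2).
\]
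For small $E_0$, continuous induction shows that the solution is global and that $\zeta(T)\le CE_0$ for all $T$. By \eqref{rates}, $m(T)$ and $\delta(T)$ converge. Letting $T\to\infty$ at fixed $(x,t)$ gives the theorem.
\end{proof}

\section{The cancellation estimate}\label{scanc}

By (H2), there are vectors $c_k,d_k$ such that
\[
\Gamma(r_k,r_k)=\gamma_kr_k+(A-a_k)c_k,\qquad Br_k=\beta_kr_k+(A-a_k)d_k .
\]
For any scalar function $q$, it follows that
\begin{equation}\label{nf}
-q_x\Gamma(r_k,r_k)-\cP(-qc_k)=-\gamma_kq_xr_k+(D_kq)c_k-q_{xx}Bc_k .
\end{equation}
Thus subtracting $-qc_k$ from the unknown trades the transverse part of the source $q_x$ for the characteristic derivative $D_kq$. In the same way,
\begin{equation}\label{nf2}
\cP(\phi_kr_k+\p_x\phi_k\,d_k)=-\gamma_k(\varphi_k^2)_xr_k+\p_x\big(D_k\phi_k\,d_k-\p_x^2\phi_k\,Bd_k\big).
\end{equation}

\begin{proof}[Proof of Lemma \ref{canc}]
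Sums over $k$ run over outgoing modes, and $V_k=l_kV$. From the definition of $\zeta$, \eqref{compare} and \eqref{hopf},
\[
|U|\le C\zeta\bar h,\quad |V|\le C\zeta\br t^{-\alpha/2},\quad |V_x|\le C\zeta\br t^{-(\alpha+1)/2},\quad |U_x|+|N_k|\le C\zeta\br t^{-1}.
\]
Call a term \emph{admissible} if it is $O(\zeta^2\br t^{1/2-\alpha}\bar h)$. Because $\alpha\le3/2$, the error terms in \eqref{Qexp} are admissible. So are $|V|^2\le C\zeta^2\br t^{-\alpha/2}\Psi$ and the products $\varphi_k\varphi_{k'}$ with $k\ne k'$. For $i\ne k$, the product $\varphi_kV_i$ is admissible as well, since $\Theta_k(\Psi_i+\Psi_\flat)\le C\br t^{1/2-\alpha}h_k$. Therefore
\[
\chi Q=-\sum_kq_k\Gamma(r_k,r_k)+\text{admissible},\qquad q_k=\varphi_k^2+2\varphi_kV_k .
\]

Set $\Xi=\sum_k(\phi_kr_k+\p_x\phi_k\,d_k-q_kc_k)$. The functions $D_k\phi_k$, $\p_x^2\phi_k$ and $\p_xq_k$ are $O(\zeta^2\br t^{-1}\Theta_k)$, hence admissible. So \eqref{nf} and \eqref{nf2} give
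\[
(\chi Q)_x-\cP\Xi=\p_x(\text{admissible})+\sum_k\big[-2\gamma_k(\varphi_kV_k)_xr_k+(D_kq_k)c_k\big].
\]
The product $\varphi_kV_k$ obeys the bound on $S_{2,k}$ in Lemma \ref{linear}, with a factor $C\zeta^2$. Since $q_k=2\varphi_kU_k-\varphi_k^2$, equation \eqref{Nk} gives
\[
D_kq_k=2(\varphi_kN_k)_x+2\big(V_kD_k\varphi_k-N_k\p_x\varphi_k+\varphi_kl_kf_0\big).
\]
Here $\varphi_kN_k$ is admissible, and the last bracket is $O(\zeta^2\br t^{-\alpha}\Theta_k)$. Also $|U(0)-\Xi(0)|\le C(E_0+\zeta^2)\br x^{-\alpha}$. By Duhamel's formula and Lemma \ref{linear},
\[
z-\Lambda\Xi\in\cW(C(E_0+\zeta^2)).
\]
Finally, $\Lambda\Xi-\sum_k\phi_kr_k$ is $O(\zeta^2\br t^{-1/2}\sum\Theta_k)$, and its first two derivatives are $O(\zeta^2\br t^{-1}\sum\Theta_k)$. By \eqref{compare} it lies in $\cW(C\zeta^2)$.
\end{proof}

\section{Linear integral estimates}\label{slin}

\begin{proof}[Proof of Lemma \ref{linear}]
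A further $x$-derivative never worsens the bounds of Lemma \ref{kernel}, so it suffices to estimate the solution and its first derivative. Write $\tau=t-s$ and $\rho_j=|x-a_jt|+\br t^{1/2}$. By \eqref{conv}, a kernel bounded by $\br\tau^{-p}h_j$, acting on a source bounded by $\br s^{-q}h_k$, contributes at most a constant times
\[
J(p,q)=\int_0^t\br\tau^{-p}\br s^{-q}h(x-a_j\tau-a_ks,t)\,ds .
\]
Let $1_*$ be the indicator of $\{|x|\le C\br t\}$. We claim that
\begin{equation}\label{J}
J(p,q)\le C\br t^{-p}\Big(h_j\!\int_0^t\!\br s^{-q}ds+\rho_j^{-q}1_*\Big)+C\br t^{-q}\Big(h_k\!\int_0^t\!\br s^{-p}ds+\rho_k^{-p}1_*\Big).
\end{equation}
On $s\le t/2$, write the argument of $h$ as $(x-a_jt)+(a_j-a_k)s$. If $|a_j-a_k|s\le\rho_j/2$, then $h\le Ch_j$. Otherwise $a_j\ne a_k$, $\rho_j\le Cs\le Ct$, and $\int h\,ds\le C$. This gives the first bracket. The range $s\ge t/2$ is symmetric and gives the second.

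The four terms of \eqref{J} are tabulated below. In the table $t$ stands for $\br t$, $\mathsf L=\log(1+\br t)$, and the terms containing $\rho$ are present only where $t^{1/2}\le\rho\le Ct$.
\[
\begin{array}{c|llll|c}
(p,q)&&&&&\text{bound}\\ \hline
(\frac12,\alpha-\frac12)&t^{\frac{1-\alpha}2}\mathsf L\Psi_j&t^{-\frac12}\rho_j^{\frac12-\alpha}&t^{\frac{1-\alpha}2}\Psi_k&t^{\frac12-\alpha}\rho_k^{-\frac12}&\Psi_j+\Psi_\flat\\
(\frac12,\alpha)&t^{\frac{\alpha-2}2}\Psi_j&t^{-\frac12}\rho_j^{-\alpha}&t^{-\frac\alpha2}\Psi_k&t^{-\alpha}\rho_k^{-\frac12}&\Psi_\flat\\
(1,\frac\alpha2)&t^{-\frac12}\Psi_j&t^{-1}\rho_j^{-\frac\alpha2}&t^{-\frac12}\mathsf L\Psi_k&t^{-\frac\alpha2}\rho_k^{-1}&\Psi_\flat\\
(1,\alpha-\frac12)&t^{-\frac\alpha2}\mathsf L\Psi_j&t^{-1}\rho_j^{\frac12-\alpha}&t^{-\frac\alpha2}\mathsf L\Psi_k&t^{\frac12-\alpha}\rho_k^{-1}&t^{-\frac12}\Psi\\
(\frac32,\frac\alpha2)&t^{-1}\Psi_j&t^{-\frac32}\rho_j^{-\frac\alpha2}&t^{-\frac12}\Psi_k&t^{-\frac\alpha2}\rho_k^{-\frac32}&t^{-\frac12}\Psi
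\end{array}
\]
The last column follows from \eqref{compare} and $1<\alpha\le3/2$. We first treat the parts of the sources bounded by multiples of $\bar h$.

\emph{The source $S_1$.} Move the derivative to the kernel. Row 1 bounds the contribution of $g_jr_jl_j$, which has only a $j$th component. Row 4 bounds the contribution of $\cR$ and all derivatives.

\emph{The sources $S_{2,k}$.} Rows 3 and 5 bound the contribution of $\cR$ and its derivative. Among the $g_jr_jl_j$, only $j=k$ contributes, and it gives
\[
Ch_k\int_0^t\br\tau^{-1/2}\br s^{-\alpha/2}ds\le C\Psi_k .
\]
For the derivative, leave one $\p_x$ on the source when $s\ge t/2$. This gives
\[
Ch_k\Big(\int_0^{t/2}\br\tau^{-1}\br s^{-\alpha/2}ds+\int_{t/2}^t\br\tau^{-1/2}\br s^{-(\alpha+1)/2}ds\Big)\le C\br t^{-1/2}\Psi_k .
\]

\emph{The data and $S_0$, through $\cR$.} The data give $C\br t^{-1/2}\bar h\le C\Psi_\flat$, and $C\br t^{-1}\bar h\le C\Psi_\sharp$ for the derivative. Rows 2 and 4 cover $S_0$.

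\emph{The data and $S_0$, through $g_j$.} Let $\nu$ be the space-time measure consisting of $y_0\,dy$ at $s=0$ together with $S_0\,dy\,ds$. The hypotheses give $|\nu|\{|y|+s\ge R\}\le CR^{1-\alpha}$. Let $s_0=\min\{t/2,\sqrt t\}$, and put
\[
D=\{s\le s_0,\ |y|\le C_1\br t^{1/2}\},\qquad C_1=1+2\max_k|a_k|,\qquad \mu_j(t)=\int_Dl_j\,d\nu .
\]
For $(y,s)\in D$ and $i=0,1,2$,
\[
\big|\p_x^i\big(g_j(x-y,t-s)-g_j(x,t)\big)\big|\le C(|y|+s)\br t^{-(i+1)/2}h_j .
\]
Since $\int_D(|y|+s)\,d|\nu|\le C\br t^{1-\alpha/2}$, the region $D$ contributes $\mu_j\p_x^ig_j+O(\br t^{-i/2}\Psi_j)$.

For $s\le s_0$ and $(y,s)\notin D$,
\[
|y_0|+\br s^{(\alpha+1)/2}|S_0|\le C\br t^{(1-\alpha)/2}h(y,t).
\]
By \eqref{conv}, this region contributes $O(\br t^{-i/2}\Psi_j)$.

For $s\ge s_0$, use \eqref{J} with $q=\alpha$ and $p=0$ or $\frac12$, replacing the first integral by $\int_{s_0}^t\br s^{-\alpha}ds\le C\br t^{(1-\alpha)/2}$. The result is
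\[
C\br t^{-p}\big(\Psi_j+\br t^{(1-\alpha)/2}\Psi_k\big)+C\br t^{-\alpha}\rho_k^{-p}1_* .
\]
This is at most $C(\Psi_j+\Psi_\flat)$ for $p=0$, and at most $C\Psi_\sharp$ for $p=\frac12$.

\emph{Localized sources.} It remains to treat sources bounded by $\br s^{-\alpha}\br y^{-\alpha}$. Since $\p_x\cG$ obeys the bounds of $\cR$, we need only consider $S_0$. On $s\le t/2$ the arguments above apply with $a_k=0$, and only the first bracket of \eqref{J} occurs. On $s\ge t/2$ we obtain, for $p=0,\frac12$,
\[
C\br t^{-\alpha}\int_0^{t/2}\br\tau^{-p}h(x-a_j\tau,\tau)\,d\tau\le C(\br x^{-p}+\br t^{-p})(\br t+|x|)^{-\alpha}.
\]
This follows from \eqref{conv} when $|x|\le C\br t$, and from $h\le C\br\tau^{(\alpha-1)/2}|x|^{-\alpha}$ otherwise. The right side is at most $C\Psi_\flat$ for $p=0$ and $C\Psi_\sharp$ for $p=\frac12$.
\end{proof}

\section{Energy and shock layer estimates}\label{sen}

\begin{proof}[Proof of Lemma \ref{damp}]
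The space variable is $y$, and $x$ is a parameter. Put
\[
\hat w=w(\bar u^\delta+\varphi),\qquad W=w(\tilde u)-\hat w,\qquad Y=W_y,\qquad Z=W_{yy}.
\]
Let $\mathcal A=(\tilde A^0)^{-1}\tilde A$ and $\mathcal B=(\tilde A^0)^{-1}\tilde B$, evaluated at $w(\tilde u)$. Only the $(2,2)$ block of $\mathcal B$ is nonzero. Set
\[
\varsigma=e^{-\eta|y|}+\eps_0,\qquad b=e^{-\eta|y|}(|u|+|\dot\delta|)+|m|\br t^{-1}(|v|+\Theta).
\]
Then $\|b\|_{0,x}\le Cb_x$, $|w_y|\le C\varsigma$ and $|w_t|\le C(\varsigma+|Z^{II}|)$.

Insert $\hat w$ into \eqref{symm}. Because $\bar u^\delta$ is steady, each term in the first two $y$-derivatives of the residual either is $O(e^{-\eta|y|}(|\dot\delta|+|m|\Theta))$ or carries at least two derivatives on factors $\varphi$. These derivatives are therefore $O(b)$. In the differentiated equation for $W$, an undifferentiated $W$ is always multiplied by a derivative of $\hat w$, and such products are $O(b)$ too. Hence
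\begin{equation}\label{Yeq}
Y_t+\mathcal AY_y-\mathcal BY_{yy}=R,\qquad |R|+|R^I_y|\le C(\varsigma|Z|+|Y|+b).
\end{equation}

By (H1), $\tilde A_{11}$ is definite; let $s_1$ be its sign. We use the weight
\[
\varrho=\exp\Big(-2\kappa|y-x|-s_1C_*\int_0^ye^{-\eta|y'|}dy'\Big).
\]
Below, $\|\cdot\|$ is the $L^2(\varrho\,dy)$ norm. Constants $C'$ may depend on $C_*$, while $c$ and $C$ do not. As usual, the computations are justified by mollification.

Differentiate \eqref{Yeq} and pair with $\varrho\tilde A^0Z$. The terms are handled as follows.
\begin{itemize}
\item The $(1,1)$ convection term equals $\frac12\int(\varrho\tilde A_{11})_yZ^I\cdot Z^I$. It supplies the damping $-cC_*e^{-\eta|y|}|Z^I|^2$.
\item In the $(2,1)$ term, integrate by parts and use $|\tilde A_{12}-\tilde A_{21}^t|\le C\varsigma$, which follows from (A1).
\item In the viscous term and in $R_y^{II}$, integrate by parts once.
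\item The term with $\p_t\tilde A^0$ includes $\int\varrho|Z^{II}||Z|^2$. By Sobolev's inequality on unit intervals and \eqref{small}, this is at most $C'\eps_0(\|Z\|^2+\|Z^{II}_y\|^2)$.
\end{itemize}
With $\mathcal L=\|Z^{II}\|^2+\|Y\|^2+\|b\|^2$, we obtain
\begin{multline*}
\frac d{dt}\int\varrho\,Z\cdot\tilde A^0Z+c\|Z_y^{II}\|^2+(cC_*-C)\|e^{-\eta|y|/2}Z^I\|^2\\
\le(C\kappa+C'\eps_0)\|Z\|^2+C'\mathcal L .
\end{multline*}
Next let $K=\chi_-K_-+\chi_+K_+$. By skew-symmetry,
\[
\frac d{dt}\int\varrho\,Z\cdot KY=2\int\varrho\,Z\cdot KY_t-\int Y_t\cdot(\varrho K)_yY .
\]
By \eqref{kaw} and \eqref{Yeq}, the right side is at most
\[
-c\|Z^I\|^2+C\|e^{-\eta|y|/2}Z^I\|^2+C\|Z_y^{II}\|^2+C\eps_0\|Z\|^2+C'\mathcal L .
\]

Define $\mathcal E=\int\varrho\,(Z\cdot\tilde A^0Z+c_1Z\cdot KY+|Y|^2)$, which is comparable to $\|Y\|^2+\|Z\|^2$ for small $c_1$. Choose in turn $c_1$ small, $C_*$ large, and $\kappa,\eps_0$ small. For any $\epsilon'>0$ we have $\|Z^{II}\|^2\le\epsilon'\|Z_y^{II}\|^2+C_{\epsilon'}\|Y\|^2$. Bounding $\frac d{dt}\|Y\|^2$ by $2\|Y\|\|Y_t\|$ and using Young's inequality, we conclude that
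\[
\dot{\mathcal E}+2\theta_1\mathcal E\le C(\|Y\|^2+\|b\|^2)
\]
for some $\theta_1>0$. (Under (B1), omit the $C_*$ and $K$ terms.)

By the chain rule, $|Y|$ and $|v_y|$ control each other up to $O(b)$, and so do $|Y|+|Z|$ and $|v_y|+|v_{yy}|$. Since $\|v_y-\Lambda v_y\|\le C\eps\|v_{yy}\|$, it follows that
\[
\|Y\|^2\le C(\|\Lambda v_y\|^2+\eps^2\mathcal E+\|b\|^2).
\]
For $\eps\le\eps_1$ the middle term is absorbed. Integrating in time proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{layer}]
In this proof $C$ is independent of $\eps$. Let $\tilde z=\Lambda u-\chi_-z^--\chi_+z^+$, and let $L_\pm=-A_\pm\p_x+B_\pm\p_x^2$. By \eqref{ueq}, $\tilde z_t-L\tilde z=-\p_\delta\bar u\,\dot\delta+f$, where
\begin{multline*}
f=[\Lambda,L]u+(\p_\delta\bar u-\Lambda\p_\delta\bar u^\delta)\dot\delta+\Lambda\p_xQ_0\\
+\sum_\pm\Big((1-\chi_\pm)\Lambda(\chi_\pm Q_\pm)_x+(L\chi_\pm-\chi_\pm L_\pm)z^\pm\Big).
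\end{multline*}
Every term is exponentially localized. If $a$ is a coefficient of $L$, then $|a'|\le Ce^{-\eta|x|}$, and so $|[\Lambda,a]q|\le C\eps e^{-\eta|x|}\Lambda|q|$. Thus the commutator is small and involves only two derivatives of $u$. Altogether,
\[
\|e^{\kappa|x|}f\|_{L^2}\le(C\eps+C_\eps\eps_0)\lambda+C\lambda_0 .
\]
The initial value $\tilde z(0)=\sum_\pm(1-\chi_\pm)\Lambda U^\pm(0)$ is supported in $[-2,2]$ and has $L^2$ norm $O(E_0)$.

Apply Duhamel's formula, \eqref{local}, and $e^{Lt}\p_\delta\bar u=\p_\delta\bar u$. These bound $\tilde z$ modulo the span of the columns of $\p_\delta\bar u$. We also have $\|u-\tilde z\|_{0,0}\le C\eps\lambda+C\lambda_0$. By \eqref{phase}, the distance from $u$ to that span controls $\|u\|_{0,0}$. Therefore
\[
\|u(t)\|_{0,0}\le CE_0e^{-ct}+C\eps\lambda+C\lambda_0+C\int_0^te^{-c(t-s)}\big((\eps+C_\eps\eps_0)\lambda+\lambda_0\big)ds .
\]
Fix $\theta=\frac12\min\{c,\theta_1\}$. Young's inequality in $L^2(e^{\theta s}ds)$ gives
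\[
\cM\|u\|_{0,0}\le CE_0e^{-\theta t/2}+(C\eps+C_\eps\eps_0)\cM\lambda+C\cM\lambda_0 .
\]
Now use Lemma \ref{damp} with $m=0$, $x=0$, rate $2\theta$ and mollifier $\Lambda_{\eps_1}$. Since $\|\Lambda_{\eps_1}u_y\|_{0,0}\le C\|u\|_{0,0}$, it gives
\[
\cM\lambda\le CE_0e^{-\theta t/2}+C\cM\|u\|_{0,0}.
\]
Choosing first $\eps$ and then $\eps_0$ small, we get $\cM\lambda\le C(E_0e^{-\theta t/2}+\cM\lambda_0)$.

Since $\|u_t\|_{0,0}\le C\lambda$, we have $\frac d{dt}(e^{\theta t}\|u\|_{0,0}^2)\le Ce^{\theta t}\lambda^2$. So $\|u(t)\|_{0,0}$ obeys the same bound as $\cM\lambda$. One more application of Lemma \ref{damp} bounds $\lambda(t)$.
\end{proof}

\section{Asymptotics of the phase: proof of Theorem \ref{T2}}\label{sphase}

\emph{The incoming mass.} We treat the left side and may assume that $t$ is large. Take a smooth step $\vartheta_0$, equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$, and set
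\[
\vartheta(y,s)=\vartheta_0\big((y+X+a_j(t-s))/\sqrt t\big).
\]
Then $D_k\vartheta=(a_k-a_j)\vartheta_y$ for every $k$, and $y\le-\sqrt t$ on the support of $\vartheta$. By \eqref{Nk}, up to an error $O(E_0e^{-c\sqrt t})$,
\begin{equation}\label{test}
\Big[\int\vartheta U_j\,dy\Big]_{s=0}^{s=t}=-\int_0^t\!\!\int\vartheta_y\,l_j(BU_y+\chi Q)\,dy\,ds .
\end{equation}
Replacing $\vartheta$ by a sharp cutoff on the left costs $O(E_0t^{1/2-\alpha})$. So the left side equals
\[
\int_{y<-X}l_ju(y,t)\,dy-\int_{y<-X-a_jt}l_ju_0\,dy+O(E_0t^{-\alpha/2}).
\]

At the point $(-X,t)$ every $\rho_k$ is comparable to $t$. Hence \eqref{conv} and \eqref{J} with $p=0$ give
\begin{equation}\label{cross}
\int_0^t\!\!\int(|\vartheta_y|+\sqrt t\,|\vartheta_{yy}|)\br s^{-q}\bar h\,dy\,ds\le Ct^{-q},\qquad0\le q\le1 .
\end{equation}
We apply this to three terms of \eqref{test}.
\begin{itemize}
\item In the term $BV_y$, integrate by parts in $y$ and take $q=(\alpha-1)/2$. The result is $O(E_0t^{-\alpha/2})$.
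\item In the terms $\p_y\varphi_kBr_k$, integrate by parts in $y$, write $\vartheta_{yy}=D_k\vartheta_y/(a_k-a_j)$, and integrate by parts again. The boundary terms are exponentially small, and $q=1$ gives $O(E_0t^{-1})$.
\item By Section \ref{scanc}, $\chi Q=-\sum_k\varphi_k^2\Gamma(r_k,r_k)+O(E_0^2\br s^{-\alpha/2}\bar h)$. The error contributes $O(E_0^2t^{-\alpha/2})$.
\end{itemize}
It remains to compute $\iint\vartheta_y\varphi_k^2$. By self-similarity, $\int\varphi_k^2\,dy=I_k\br s^{-1/2}$ with $I_k=\|\varphi_k(\cdot,0)\|_{L^2}^2$. We have
\[
(a_k-a_j)\int_0^t\!\!\int\vartheta_y\varphi_k^2=\Big[\int\vartheta\varphi_k^2\Big]_0^t-\int_0^t\!\!\int\vartheta\,D_k\varphi_k^2 .
\]
The step crosses the ray $y=a_ks$ at the time $s_*=(X+a_jt)/(a_j-a_k)$, which lies in $[ct,(1-c)t]$. Up to errors $O(E_0^2e^{-c\sqrt t})$, we may put $\vartheta=0$ for $s<s_*-t^{3/4}$ and $\vartheta=1$ for $s>s_*+t^{3/4}$. In between, $\|D_k\varphi_k^2\|_{L^1}\le CE_0^2t^{-3/2}$. So the right side is $I_ks_*^{-1/2}+O(E_0^2t^{-3/4})$, and this proves \eqref{inmass}. Reflection $y\mapsto-y$ reverses the sign of $\Gamma$ and gives the formula on the right side of the shock.

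\medskip
\emph{The adjoint mode.} Take $\pi$ from Proposition \ref{green} for $\delta=\delta_*$. By \eqref{local}, $e^{L^{\delta_*}t}f\to\p_\delta\bar u^{\delta_*}\int\pi f$ locally as $t\to\infty$. Taking $f=\p_\delta\bar u^{\delta_*}$ gives the second condition in \eqref{pi}. The first follows from
\[
\int_t^{t+1}e^{L^{\delta_*}s}L^{\delta_*}f\,ds=e^{L^{\delta_*}(t+1)}f-e^{L^{\delta_*}t}f\to0 .
\]
For the third, let $k$ be outgoing and put $q=\chi(x)\cG(x+N,t)r_k$. The source $f=(\p_t-L^{\delta_*})q$ is localized, and by Lemma \ref{kernel},
\[
\|e^{\kappa|x|}f(s)\|_{L^2}\le C(h_k+\br s^{-1/2}\bar h)(N,s).
\]
Since $a_k<0$, \eqref{conv} shows that the time integral of the right side tends to $0$ as $N\to\infty$. Also $q(t)\to0$ locally as $t\to\infty$. Duhamel's formula then gives
\[
\int\pi q(0)\,dx=-\int_0^\infty\!\!\int\pi f\,dx\,ds .
\]
Letting $N\to\infty$ yields $\pi_-r_k=0$.

\medskip
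\emph{The phase.} Linearizing about $\bar u^{\delta_*}$, we have
\[
u_t-L^{\delta_*}u=Q^*_x-\p_\delta\bar u^\delta\dot\delta,\qquad |Q^*|\le C(|u|+|\delta-\delta_*|)(|u|+|u_x|).
\]
The proof of Theorem \ref{T1} shows that $u\in W^{2,1}$, so we may pair this equation with $\pi$. Since $\pi'$ is an exponentially localized measure, \eqref{pi} and Theorem \ref{T1} give
\[
\frac d{dt}\Big(\delta+\int\pi u\Big)=-\int\pi'Q^*+\Big(I-\int\pi\,\p_\delta\bar u^\delta\Big)\dot\delta=O(E_0^2t^{1-2\alpha}).
\]
By the last condition in \eqref{pi},
\[
\int\pi u=\sum_{\pm,\ j\ \rm in}\pi_\pm r_j^\pm\int_{\pm y>0}l_j^\pm u\,dy+O(E_0t^{-\alpha}),
\]
and this tends to $0$ by \eqref{inmass}. Integrating from $t$ to $\infty$ and using \eqref{inmass} with $X=0$ proves \eqref{phaseas}. \qed

\section{Integrable perturbations: proof of Theorem \ref{T3}}\label{sL1}

We replace the templates by superpositions of waves emitted from arbitrary points of space-time. In this section $h$ is defined with $\alpha=9/8$, and $\sigma=0.26$. For a measure or function $\nu\ge0$ on $\mathbb R\times[0,T]$, with total mass $\|\nu\|$, let
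\[
\cK_j^p\nu(x,t)=\int_{s\le t}\br{t-s}^{-p}h(x-y-a_j(t-s),t-s)\,d\nu(y,s),\qquad \cK^p=\sum_j\cK_j^p .
\]
These functions are slowly varying. For a function of time, put $|f|_*=\sum_{i\ge0}\|f\|_{L^2([i,i+1]\cap[0,T])}$. Note that $|\cM f|_*\le C|f|_*$ and $\|f\|_{L^1}\le|f|_*$.

\begin{lemma}\label{atoms}
For all $j,k$, and for $i\ne k$,
\begin{equation}\label{K1}
\big|\,\|\cK^0\nu\|_{0,0}\big|_*+\|\cK^\sigma\nu\|_{L^2_{x,t}}\le C\|\nu\|,\qquad \|\cK_i^0\nu\,\cK_k^0\nu\|_{L^1_{x,t}}\le C\|\nu\|^2 .
\end{equation}
Moreover, there is $\nu'$ with $\|\nu'\|\le C\|\nu\|$ such that
\begin{align}
\cK_k^{1/2}(\br s^{-1/2}\cK_k^0\nu)&\le C\cK_k^0\nu,\label{K2}\\
\cK_j^{1/2}(\br s^{-1/2}\cK_k^\sigma\nu)&\le\cK_j^0\nu'+C\cK_k^\sigma\nu,\label{K3}\\
\cK_j^{1}(\br s^{-1/2}\cK_k^0\nu)&\le\cK_j^\sigma\nu'+C\cK_k^\sigma\nu .\label{K4}
\end{align}
\end{lemma}

\begin{proof}
By superposition it suffices to consider point masses. The first bound in \eqref{K1} follows from \eqref{conv} and slow variation. The second follows from $\int_0^\infty\br\tau^{-2\sigma-1/2}d\tau<\infty$. For the third, take two masses emitted a time $d\ge0$ apart. Integrating in $x$ leaves
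\[
C\int_0^\infty h(x_0+(a_i-a_k)\tau,2\tau+d)\,d\tau .
\]
This is bounded uniformly in $x_0$ and $d$: use $\|h(\cdot,d)\|_{L^1}\le C$ for $\tau\le d$, and \eqref{conv} for $\tau\ge d$.

Since $\br s^{-1/2}\le\br{s-s_0}^{-1/2}$ for $0\le s_0\le s$, in the remaining bounds we may place the mass at the origin. Write $\tau=t-s$. Then \eqref{K2} follows from \eqref{conv} and $\int_0^t\br\tau^{-1/2}\br s^{-1/2}ds\le C$.

For \eqref{K3}, the region $\br\tau\ge\br s^{1/2}$ contributes at most $\cK_j^0\nu'$, where $\nu'=\br s^{-3/4-\sigma}h_k$ has finite mass. On the rest, $\br s$ is comparable to $\br t$ and $h(x-a_j\tau-a_ks,t)\le Ch_k$. This gives $C\br t^{-1/4-\sigma}h_k$.

For \eqref{K4}, the region $\br\tau\ge\br s^{0.7}$ contributes at most $\cK_j^\sigma\nu'$, where $\nu'=\br s^{-1/2-0.7(1-\sigma)}h_k=\br s^{-1.018}h_k$. On the rest, $h(x-a_j\tau-a_ks,t)\le C\br t^{0.2\alpha}h_k$. This gives $C\br t^{-0.275}\log(1+\br t)\,h_k\le C\br t^{-\sigma}h_k$.
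\end{proof}

We say that $f$ \emph{has size} $E$ if there are $\nu,\Upsilon\ge0$ with $\|\nu\|+\big|\|\Upsilon\|_{L^2\cap L^\infty}\big|_*\le E$ such that, for almost every $t\le T$,
\begin{equation}\label{size}
|l_jf|\le\cK_j^0\nu+\cK^\sigma\nu+\Upsilon,\qquad |f_x|\le\cK^\sigma\nu+\Upsilon .
\end{equation}
Let $\zeta_\pm(T)$ be the infimal size of $U^\pm$, and redefine
\[
\zeta(T)=\zeta_-+\zeta_++\int_0^T\lambda\,dt+\sup_{t\le T}\big(\br t^{1/4}\|u\|_{H^2}+\br t^{1/2}\|u\|_{W^{1,\infty}}\big).
\]
We can always pass from $T$ to $T+\tau$, $\tau\le1$, by taking $\Upsilon=C(|U|+|U_x|)$ on the new interval, at a cost $C\eps_0\sqrt\tau$. So $\zeta$ is continuous, and $\zeta(0)\le CE_0$. Assume that $\zeta\le\eps_0$, put $E_1=E_0+\zeta^2$, and fix $(\nu,\Upsilon)$ for $U$ of size at most $2\zeta$.

\medskip
\emph{The free wave.} Since $\|U\|_{L^\infty}\le\zeta\br t^{-1/2}$,
\begin{equation}\label{sq}
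|U|^2\le C\zeta(\cK^\sigma\nu+\Upsilon).
\end{equation}
Call a term \emph{good} if it is bounded by $C\zeta\br t^{-1/2}\cK^\sigma\nu$ plus a function of $L^1_{x,t}$ norm $O(\zeta^2)$. By Cauchy--Schwarz, $|U|(\cK^\sigma\nu+\Upsilon)$ is good. So are $|U|^3$, $|U||U_x|$, $|U||N_k|$ and $\lambda^21_{[-1,1]}$. For $i\ne k$,
\[
|U_iU_k|\le\cK_i^0\nu\,\cK_k^0\nu+C|U|(\cK^\sigma\nu+\Upsilon),
\]
which is good by \eqref{K1}.

Set $q_k=U_k^2$ and $\Xi=-\sum_{k=1}^nq_kc_k$. By \eqref{Nk},
\[
D_kq_k=2(U_kN_k)_x-2N_k\p_xU_k+2U_kl_kf_0 .
\]
The last two terms have $L^1_{x,t}$ norm $O(\zeta^2)$, by \eqref{K1} and \eqref{sq}. So \eqref{Qexp} and \eqref{nf} give
\[
(\chi Q)_x-\cP\Xi=S_0+\p_x(\text{good})-\sum_k\gamma_k\p_xq_k\,r_k,\qquad\|S_0\|_{L^1_{x,t}}\le C\zeta^2 .
\]
Here $q_k$ is at most $C\zeta\br t^{-1/2}\cK_k^0\nu$ plus a good term.

Apply Lemma \ref{kernel} to this source. The data $U(0)-\Xi(0)\in L^1$ and all $L^1_{x,t}$ terms serve directly as measures of mass $O(E_1)$. For the other terms, \eqref{K2} and \eqref{K3} bound the contribution of $g_jr_jl_j$. The bound \eqref{K4} covers $\cR$ and all derivatives. The function $\Lambda\Xi$ and its derivatives are controlled by \eqref{sq}. Hence $z$ has size $CE_1$, and $z_{xx}$ obeys the same bound as $z_x$. By \eqref{K1}, $|\lambda_0|_*\le CE_1$.

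Next, $\|\chi Q\|_{L^1}\le C\zeta^2\br t^{-1/2}$ and $\|\chi Q\|_{L^2}\le C\zeta^2\br t^{-3/4}$, while $\|\p_x^i\cG\|_{L^2}\le C\br t^{-3/4}$ for $1\le i\le3$. Young's inequality gives
\[
\|z\|_{H^2}\le CE_1\br t^{-1/4},\qquad\|z\|_{W^{2,\infty}}\le CE_1\br t^{-1/2}.
\]

\emph{The shock layer and low frequencies.} Lemma \ref{layer} now yields
\[
|\lambda|_*\le CE_1,\qquad\lambda\le CE_1\br t^{-1/2}.
\]
Thus $f_0$ and $f_1$ have $L^1_{x,t}$ norm $O(E_1)$, and by \eqref{Uz}, $\Lambda U$ has size $CE_1$. Moreover, $\Lambda U-z$ and its derivative are bounded by
\[
C\sum_j\int_0^t\lambda(s)\,h(x-a_j(t-s),t-s)\,ds .
\]
This function has $L^1_x$ norm $O(E_1)$. Its sup norm is $O(E_1\br t^{-1/2})$: use $\int\lambda\le CE_1$ on $s\le t/2$, and \eqref{conv} on $s\ge t/2$. Interpolating, and adding the two sides, we get
\[
\|\Lambda u\|_{H^1}\le CE_1\br t^{-1/4},\qquad\|\Lambda u\|_{W^{1,\infty}}\le CE_1\br t^{-1/2}.
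\]

\emph{High frequencies.} Use Lemma \ref{damp} with $m=0$, and note that $|u-\Lambda u|+|u_x|\le C\|u_y\|_{1,x}$. Taking $L^2$ and $L^\infty$ norms in $x$ gives
\[
\|u\|_{H^2}\le CE_1\br t^{-1/4},\qquad\|u\|_{W^{1,\infty}}\le CE_1\br t^{-1/2}.
\]
For $x\le1$ we also have $\|\Lambda u_y\|_{0,x}\le\|\Lambda U_y\|_{0,x}+Ce^{-\kappa|x|}\lambda$. The averaging in Lemma \ref{damp} preserves a majorant of the form $\cK^\sigma\nu$, by slow variation, and it is bounded in the norm used for $\Upsilon$. The terms $e^{-\theta t/2}\|u(0)\|_{2,x}$ and $e^{-\kappa|x|}(\lambda+\cM\lambda)$ have norm $O(E_1)$ in that same sense. So $|U_x|+|U-\Lambda U|$ obeys the second bound in \eqref{size}, with a pair of size $CE_1$. Since $U=0$ for $x\ge1$, it follows that $U$ has size $CE_1$.

We have shown that $\zeta+|\delta|\le C(E_0+\zeta^2)$, using $|\dot\delta|\le C\lambda$ for the phase. Continuous induction gives $\zeta\le CE_0$ for all time, and the theorem follows. \qed

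\end{document}
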